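# Uniqueness of random-cluster measures on trees with general boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Janson proved that the random-cluster measure on a regular tree is unique for large $p$ when the boundary condition is an open equivalence relation on the ends. They asked whether this extends to closed relations. We prove that for $0<q<2$ uniqueness holds for every $p$, on every locally finite tree, and for every closed relation with finitely many non-singleton classes. This fails for each $q\ge2$. On the regular tree we find the exact uniqueness region of every open relation. Finally, we construct a single closed relation for which uniqueness fails whenever $q>1$ and the maximal wired measure percolates. For $q>1$ this determines exactly when uniqueness holds for all closed relations.

## 1. Introduction

Throughout, $0<p<1$ and $q>0$. We put
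$$\pi=\frac{p}{p+q(1-p)}$$
and write $\phi_\pi$ for product measure with density $\pi$. Let $T=(V,E)$ be an infinite, locally finite tree with root $o$, and let $\partial T$ be its compact space of ends. The regular tree of degree $m+1\ge3$ is denoted by $\mathbb T$.

Following Grimmett and Janson [GJ], a boundary condition is an equivalence relation $\sim$ on $\partial T$. It is *open* or *closed* if it is so as a subset of $(\partial T)^2$. An open relation has finitely many classes, each open and closed, and is therefore closed. The *wired* relation has a single class.

Each class acts as one point at infinity. For $\omega\in\{0,1\}^E$, let $\mathcal G(\omega)$ be the bipartite graph whose vertices are the open clusters of $\omega$ and the classes of $\sim$. A cluster is adjacent to a class if it contains a ray whose end lies in that class.

Let $\omega_e$ and $\omega^e$ denote $\omega$ with the edge $e$ set to closed and to open, respectively. Let $K_e=K_e^\sim$ be the event that the clusters of the two endpoints of $e$ lie in the same component of $\mathcal G(\omega_e)$. It is Borel when $\sim$ is measurable in the sense of [GJ], in particular when $\sim$ is closed [GJ, Theorems 5.1 and 5.2].

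The set $\mathcal R^\sim_{p,q}$ of *random-cluster measures* consists of the probability measures $\phi$ such that, for every $e$, almost surely
$$\phi(e\text{ open}\mid\text{all other edges})=\begin{cases}p&\text{on }K_e,\\ \pi&\text{off }K_e.\end{cases}\tag{1}$$
For the wired relation we call these *wired measures*.

### Previous results

The following results all concern $\mathbb T$. Let $\phi^{1,\sim}_{p,q}$ be the weak limit of the finite-volume measures with all exterior edges open. Let $\theta^1(p,q)$ be the percolation probability of this limit in the wired case. Put $p_c^0=q/(m+q-1)$, the value of $p$ at which $m\pi=1$.

* Häggström [H] showed that for $1\le q\le2$, $\theta^1>0$ exactly when $p>p_c^0$. For $q>2$, $\theta^1>0$ exactly when $p\ge p_c^1$, for a threshold $p_c^1<p_c^0$, and wired measures are non-unique for $p_c^1\le p\le p_c^0$. He conjectured uniqueness for $p>p_c^0$.
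* Jonasson [J] proved wired uniqueness for $q\ge 1$ and
$$\pi\ge p_b(m)=\frac{1-m^{-1/(m-1)}}{1-m^{-m/(m-1)}}\sim\frac{\log m}{m}.$$
* Grimmett and Janson [GJ, Theorem 6.3] extended this to all open relations, and left its extension to closed relations as an open problem. They also showed that, for $q\geq1$ and $\theta^1=0$, every closed relation has $\phi_\pi$ as its only measure [GJ, Theorem 6.1(d)].
* Blanca, Gheissari, Park and Zhang [BGPZ] proved Häggström's conjecture. Park [P] proved wired uniqueness for $0<q<1$ and all $p$. These two uniqueness theorems are for the wired relation on the regular tree.

### New results

**Theorem 1.** *Let $T$ be any infinite, locally finite tree, and let $\sim$ be a closed relation with finitely many non-singleton classes. If $0<q<2$, then $\mathcal R^\sim_{p,q}$ has exactly one element for every $p$.*

In particular, for $q<2$ the wired measure is unique on every tree. No regularity or degree bound is assumed, and critical values of $p$ are included.

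**Theorem 2.** *Let $T=\mathbb T$.*

*(a) Let $\sim$ be open and $q>0$. If $q>2$ and $p_c^1\le p\le p_c^0$, then $|\mathcal R^\sim_{p,q}|>1$. In all other cases $\mathcal R^\sim_{p,q}=\{\phi^{1,\sim}_{p,q}\}$.*

*(b) For every $q\ge2$ and $p>p_c^0$, there is a closed relation with exactly one non-singleton class for which $|\mathcal R^\sim_{p,q}|>1$.*

Part (a) replaces the condition $\pi\ge p_b(m)$ of [GJ] by the exact one. Its wired case is known from [H, BGPZ, P], and the new step is a reduction to that case. Part (b) shows that the range of $q$ in Theorem 1 is optimal, and answers the question of [GJ] in the negative. The next theorem shows how far the failure extends.

**Theorem 3.** *There is a closed relation $\sim_*$ on $\partial\mathbb T$, with countably many non-singleton classes and not depending on $p$ or $q$, with the following property. Whenever $q>1$ and $\theta^1(p,q)>0$, the set $\mathcal R^{\sim_*}_{p,q}$ contains a continuum of mutually singular measures.*

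*Consequently, for $q>1$, uniqueness holds for all closed relations if and only if $\theta^1(p,q)=0$.*

Thus "finitely many" cannot be replaced by "countably many" in Theorem 1. In Section 7 we also prove that $\mathcal R^\sim_{p,q}\ne\varnothing$ for every measurable relation when $q\ge1$, which was left open in [GJ, Section 5].

### A remark on the definition

The finite-volume rule printed in the arXiv version of [GJ] omits connections that pass through a cluster disjoint from the finite volume $\Lambda$. Definition (1) includes them. This correction is needed even for open relations, as the following example shows.

Let $x,y$ be children of $o$, with children $x_1,x_2$ and $y_1,y_2$. Take three classes: the ends through $x_1$ or $y_1$, those through $x_2$ or $y_2$, and the rest. Let $e=xx_1$. Suppose that open descending rays start at $x_1,x_2,y_1,y_2$, that $xx_2,yy_1,yy_2$ are open, and that all other edges of the ball of radius 2, apart from $e$, are closed. The printed rule gives $e$ conditional probability $\pi$ when $\Lambda=\{x,x_1\}$, and $p$ when $\Lambda$ is the ball. If $q>1$ and $m\pi>1$, this event must have positive probability, so no measure obeys the printed rule.

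Every measure that does obey the printed rule satisfies (1), as one sees by letting $\Lambda\uparrow V$. So our upper bounds on the number of measures hold under either reading. The two definitions coincide when there is just one non-singleton class, so Theorem 2(b) also holds under either reading. Theorem 3 and the existence statements use (1).

## 2. Reduction to the wired case

Write $v\to w$ if $w$ is a child of $v$, and $e_w$ for the edge joining them. Let $T_v$ be the subtree of descendants of $v$. Let $V_n$ be the set of vertices at depth $n$, and $E_n$ the edge set of the ball of radius $n$ about $o$. As in [GJ], a vertex is *blue* if an infinite open descending path starts there.

For a configuration $\xi$, let $\gamma_n(\cdot\mid\xi)$ be the probability measure on configurations $\omega$ agreeing with $\xi$ off $E_n$ with weights
$$q^{k_n(\omega)}\prod_{e\in E_n}p^{\omega(e)}(1-p)^{1-\omega(e)}.$$
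Here $k_n(\omega)$ counts the components of $\mathcal G(\omega)$ that contain a cluster meeting the ball.

Opening an edge merges two vertices of $\mathcal G$, so the single-edge conditional probabilities of $\gamma_n$ are those in (1). Such probabilities determine a measure on a finite cube. Hence the $\gamma_n$ are consistent, and (1) holds if and only if $\gamma_n$ is the conditional law of $\phi$ given the edges outside $E_n$, for every $n$.

We use two standard facts. First, every random-cluster measure is a mixture of tail-trivial ones. This holds for any specification on $\{0,1\}^E$ [Ge, Theorems 7.7 and 7.26]. Second, if $q\ge1$, the right side of (1) is increasing in the configuration and in the relation, and is at least $\pi$. Therefore $\gamma_n(\cdot\mid\xi)$ is stochastically increasing in $\xi$ and in $\sim$. Also, every random-cluster measure dominates $\phi_\pi$, and still does so on the remaining edges after conditioning on finitely many.

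**Lemma 4.** *Let $\sim$ be closed, with non-singleton classes $C_1,\dots,C_r$, where $1\le r<\infty$. Let $S$ be the union of the rays from $o$ with ends in $A=\bigcup_i C_i$. Let $N(\omega)\in\{1,\dots,r\}$ count the components of $\mathcal G(\omega)$ that contain some $C_i$. Then*
$$\nu\longmapsto Z^{-1}q^{N}\cdot(\nu\otimes\phi_\pi)$$
*is a bijection from the wired measures on $S$ onto $\mathcal R^\sim_{p,q}$. Here $\phi_\pi$ governs the edges outside $S$, and $Z$ is the normalising constant.*

*Proof.* A singleton class has at most one neighbour in $\mathcal G$, so it creates no connections. Let $\approx$ be the relation whose only non-singleton class is $A$. Since $A$ is closed, $\partial S=A$. Thus $K_e^\approx$ is empty for $e\notin S$, and is the wired event of $S$ for $e\in S$. So $\mathcal R^\approx_{p,q}$ consists exactly of the measures $\nu\otimes\phi_\pi$.

Opening $e$ lowers $N$ by one if its endpoints lie in different components, each containing some $C_i$. Otherwise it leaves $N$ unchanged. That is,
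$$N(\omega^e)-N(\omega_e)=1_{K_e^\sim}-1_{K_e^\approx}.$$
Condition (1) says that the conditional odds of $e$ being open are $\frac p{1-p}q^{1_{K_e}-1}$. Weighting by $q^N$ multiplies these odds by $q^{N(\omega^e)-N(\omega_e)}$. It therefore turns the odds for $\approx$ into those for $\sim$. Weighting by $q^{-N}$ is the inverse map. ∎

## 3. Wired measures and the tree recursion

In Sections 3 and 4, $T$ is arbitrary and the relation is wired. The recursion below is standard [BGPZ, P]. Markov chain descriptions of wired measures go back to [H]; see also [F]. What we need is a criterion for which solutions of the recursion give wired measures.

### The recursion

Put $\sigma=1-\pi$ and $\tau=(q-1)\sigma/q$. For $x\ge0$ define
$$\rho(x)=\frac{p}{p+(1-p)(q+e^x-1)}=\frac{q\pi}{q+\sigma(e^x-1)},\qquad f(x)=\log\bigl(1+\rho(x)(e^x-1)\bigr).$$
The function $f$ is smooth, increasing and bounded, with $f(0)=0$ and $f(\infty)=-\log(1-p)$. We have
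$$e^{f(x)}=\frac{qe^x\bigl(1-\tau(1-e^{-x})\bigr)}{q+\sigma(e^x-1)}.$$
It follows that, for $0\le x\le y$,
$$1-e^{f(x)-f(y)}=\frac{\rho(x)\,(1-e^{x-y})}{1-\tau(1-e^{-y})}.\tag{2}$$
Letting $y\downarrow x$ gives
$$D(x):=\frac{\pi}{f'(x)}=\Bigl(1+\frac\sigma q(e^x-1)\Bigr)\bigl(1-\tau(1-e^{-x})\bigr)=1+\alpha(e^x-1)-\beta(1-e^{-x}),\tag{3}$$
where $\alpha=\frac\sigma q(1-\tau)>0$ and $\beta=\tau(1-\frac\sigma q)$. Note that
$$\alpha-\beta=\frac{\sigma(2-q)}q,\qquad f'(0)=\pi,\qquad f''(0)=-\pi(\alpha-\beta).\tag{4}$$
If $q\ge1$, then $\beta\ge0$, so $D$ is strictly convex. If $1\le q\le2$, then $D$ is also strictly increasing, so $f$ is strictly concave.

A *solution* is a function $h:V\to[0,\infty)$ such that
$$h_v=\sum_{v\to w}f(h_w)\qquad\text{for all }v.\tag{5}$$
A *subsolution* satisfies (5) with $\le$ in place of $=$. Put the value $\infty$ on $V_n$ and apply (5) towards the root. As $n\to\infty$, the results decrease to a solution $\bar h$, which dominates every subsolution.

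Let $f_1(x)=-\log(1-\pi(1-e^{-x}))$. This is $f$ for $q=1$ and the same $\pi$, and it satisfies $\pi/f_1'(x)=1+\sigma(e^x-1)$. The maximal solution for $f_1$ is
$$g_v=-\log\phi_\pi(v\text{ is not blue}).$$
We compare the two recursions by rescaling, in the spirit of Pemantle and Peres [PP].

**Lemma 5.** *For every $q>0$ there is $c>0$ with $\bar h\ge cg$. If $1<q<2$, then $g\ge\varepsilon\bar h$, where $\varepsilon=(2-q)/q\in(0,1)$.*

*Proof.* Let $c=\min\{1,\sigma/(\alpha+|\beta|)\}$. By (3) and convexity of the exponential,
$$D(cx)\le1+\frac\sigma c(e^{cx}-1)\le1+\sigma(e^x-1).$$
So $f'(cx)\ge f_1'(x)$, and hence $f(cx)\ge cf_1(x)$. Thus $cg$ is a subsolution for $f$.

For $1<q<2$, (3) and (4) give
$$D(x)\ge1+\sigma\varepsilon(e^x-1)\ge1+\sigma(e^{\varepsilon x}-1).$$
So $f'(x)\le f_1'(\varepsilon x)$, and hence $\varepsilon f(x)\le f_1(\varepsilon x)$. Thus $\varepsilon\bar h$ is a subsolution for $f_1$. ∎

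### The Markov chain of a solution

Let $h$ be a solution and put $z_v=e^{h_v}-1$. Define a probability measure on pairs $\omega\in\{0,1\}^{E_n}$, $W\subseteq V_n$ by
$$\mu_h^n(\omega,W)\ \propto\ q^{\kappa(\omega,W)}\prod_{e\in E_n}p^{\omega(e)}(1-p)^{1-\omega(e)}\prod_{v\in W}z_v,\tag{6}$$
where $\kappa$ counts the open clusters of the ball that miss $W$. Call a vertex *marked* if an open descending path, possibly of length zero, joins it to $W$. Call $w$ *linked* if it is marked and $e_w$ is open.

Sum (6) over the last generation. A child $w$ of $v\in V_{n-1}$ contributes one of four weights:

| | $w$ marked | $w$ unmarked |
|---|---|---|
| $e_w$ open | $pz_w$ | $p$ |
| $e_w$ closed | $(1-p)z_w$ | $(1-p)q$ |

The remaining factor depends on these states only through whether $v$ is marked, that is, whether it has a linked child. The ratio of the linked weight $pz_w$ to the sum of the other three is $e^{f(h_w)}-1$. So the total weights for $v$ marked and for $v$ unmarked are in the ratio $\prod_w e^{f(h_w)}-1=z_v$.

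The measures (6) are therefore consistent, and define a law $\mu_h$ of edges and marks on $T$. The same calculation gives three properties.

* **(M1)** Given the edges and marks down to depth $n$, the configurations in the subtrees $T_v$, $v\in V_n$, are independent. The law of each depends only on the mark of $v$.
* **(M2)** If $v$ is unmarked, the edges $e_w$ to its children are open independently with probabilities $\rho(h_w)$. The open ones lead to unmarked children.
* **(M3)** If $v$ is marked, its children are linked independently with probabilities $1-e^{-f(h_w)}$, conditioned on at least one being linked.

By (M3), marked vertices are blue. Call $h$ *admissible* if, $\mu_h$-almost surely, all blue vertices are marked. Let $P_h$ be the independent percolation in which $e_w$ is open with probability $\rho(h_w)$. Each vertex is unmarked with positive probability, so (M2) gives
$$h\text{ is admissible}\iff P_h\text{-almost surely there is no infinite open path}.\tag{7}$$

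**Lemma 6.** *If $h$ is admissible, then the edge marginal $\psi_h$ of $\mu_h$ is a wired measure, and*
$$\psi_h(v\text{ is blue}\mid e_v\text{ closed})=\frac{z_v}{z_v+q},\tag{8}$$
*with no conditioning when $v=o$. Conversely, every tail-trivial wired measure equals $\psi_h$ for some admissible $h$. Hence there is exactly one wired measure if and only if there is exactly one admissible solution.*

*Proof.* If $h$ is admissible, the marked set $W\subseteq V_n$ is the blue set, so it is determined by the edges outside $E_n$. By (M1), the conditional law on $E_n$ given those edges is $\mu^n_h(\cdot\mid W)$. This is $\gamma_n$, because $k_n=\kappa+1_{W\ne\varnothing}$. Formula (8) follows from the table, or from (6) with $n=0$ when $v=o$. In particular, $\psi_h$ determines $h$.

Now let $\phi$ be a tail-trivial wired measure. Given $\xi$, put $h^{n,\xi}=\infty$ on the blue vertices of $V_n$ and $0$ on the others, and extend towards the root by (5). Let $k<n$. The summation above shows that, under $\gamma_n(\cdot\mid\xi)$, the edges of $E_k$ and the blue set of $V_k$ have the joint law (6) at level $k$, with parameters $h^{n,\xi}$.

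By backward martingale convergence and tail triviality, we can fix $\xi$ such that, for every $k$, these laws converge as $n\to\infty$ to the corresponding law under $\phi$. Since $f$ is bounded and $T$ is locally finite, a subsequence of $h^{n,\xi}$ converges pointwise to a solution $h$. Formula (6) is continuous in $h$, so under $\phi$ the edges and the blue vertices have law $\mu_h$. Thus $h$ is admissible and $\phi=\psi_h$. ∎

**Lemma 7.** *A solution satisfying $h\ge cg$ for some $c>0$ is admissible. In particular, $\bar h$ is admissible. If $q\ge1$, every admissible solution satisfies $h\ge g$.*

*Proof.* Fix $v$. For $n$ at least the depth of $v$, let $X_n$ be the set of vertices of $V_n$ reached from $v$ by open descending paths under $P_h$. Since $e^{f(x)}=1-\rho(x)+\rho(x)e^x$, induction using (5) gives
$$\mathbb E\exp\Bigl(\sum_{w\in X_n}h_w\Bigr)=e^{h_v}.\tag{9}$$
Since $\rho\le\pi$, the conditional probability that $(X_n)$ dies out, given the edges of $E_n$, is at least $\exp(-\sum_{X_n}g_w)$. By Lévy's zero–one law, $\sum_{X_n}g_w\to\infty$ almost surely on survival. If $h\ge cg$, then (9) and Fatou's lemma show that survival has probability zero. So $h$ is admissible by (7). Lemma 5 shows that this applies to $\bar h$.

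If $q\ge1$ and $h$ is admissible, then (8) and domination of $\phi_\pi$ give
$$e^{-g_v}\ge \frac q{z_v+q}\ge\frac1{z_v+1}=e^{-h_v}.\qquad ∎$$

## 4. Proof of Theorem 1

If all classes are singletons, the only measure is $\phi_\pi$. Otherwise, by Lemmas 4, 6 and 7, it suffices to show that on any tree every admissible solution $h$ equals $\bar h$. Put $\delta=\bar h-h\ge0$.

**The case $0<q\le1$.** Let $d_v=1-e^{-\delta_v}$. Since $\tau\le0$, (2) gives
$$1-d_v=\prod_{v\to w}e^{f(h_w)-f(\bar h_w)}\ge\prod_{v\to w}\bigl(1-\rho(h_w)d_w\bigr).$$
Also $d\le1$ on $V_n$. By induction towards the root, $d_v$ is at most the $P_h$-probability of an open descending path from $v$ to $V_n$. By (7) this probability tends to zero, so $\delta=0$.

**The case $1<q<2$.** Lemmas 5 and 7 give $\varepsilon\bar h\le h\le\bar h$. We use concavity to pass from comparability to equality, a strategy familiar from the work of Marcus and Véron on semilinear elliptic equations [MV].

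We claim that there is $\eta>0$ such that
$$\frac{f(x)-f(\varepsilon x)}{(1-\varepsilon)x}\le\frac{f((1+\eta)x)}{(1+\eta)x}\qquad\text{for all }x>0.\tag{10}$$
First take $\eta=\varepsilon/2$. By (4), $a=-f''(0)/2$ is positive. As $x\to0$, the two sides of (10) are
$$\pi-a(1+\varepsilon)x+O(x^2)\qquad\text{and}\qquad\pi-a(1+\eta)x+O(x^2).$$
As $x\to\infty$, the left side is $o(1/x)$ and the right side is asymptotic to a positive multiple of $1/x$. So (10) holds outside a compact interval $I\subset(0,\infty)$.

By concavity, decreasing $\eta$ only increases the right side. By strict concavity, the inequality is strict on $I$ when $\eta=0$. By compactness, it holds on $I$ for all small $\eta>0$. This proves (10).

Suppose that $\delta\not\equiv0$. Put
$$s=\sup\{\delta_v/\bar h_v:\bar h_v>0\}\in(0,1),\qquad u=\frac{1+\eta}{s}\,\delta.$$
Then $u\le(1+\eta)\bar h$. Let $w$ satisfy $\delta_w>0$, and write $x=\bar h_w$. Concavity and (10) give
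$$\frac{f(\bar h_w)-f(h_w)}{\delta_w}\le\frac{f(x)-f(\varepsilon x)}{(1-\varepsilon)x}\le\frac{f((1+\eta)x)}{(1+\eta)x}\le\frac{f(u_w)}{u_w}.$$
Therefore
$$\frac{1+\eta}s\bigl(f(\bar h_w)-f(h_w)\bigr)\le f(u_w),$$
and this is trivially true when $\delta_w=0$. Summing over the children of a vertex shows that $u$ is a subsolution, so $u\le\bar h$. But $\sup u_v/\bar h_v=1+\eta$, a contradiction. ∎

## 5. Proof of Theorem 2

On $\mathbb T$, the solution $\bar h$ takes a constant value $H=mf(H)$ away from the root.

The proof of Lemma 6, with $\xi\equiv1$, shows that under the wired kernels $\gamma_n(\cdot\mid1)$ the joint law of the edges of $E_k$ and the blue set of $V_k$ converges to $\mu^k_{\bar h}$, for every $k$. So $\psi_{\bar h}$ is the usual wired limit. By (8), $\theta^1>0$ if and only if $H>0$.

**Proof of (a).** Lemma 4 applies with $S=\mathbb T$. Choose $k$ so that the class of an end is determined by its vertex at depth $k$. Then $N$ is a function of the edges of $E_k$ and the blue set of $V_k$. The kernel $\gamma_n(\cdot\mid1)$ for $\sim$ is the wired kernel weighted by $q^N$. Hence it converges to $Z^{-1}q^N\psi_{\bar h}$. So $\phi^{1,\sim}_{p,q}$ exists and belongs to $\mathcal R^\sim_{p,q}$.

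By Lemma 4 it remains to decide when the wired measure is unique. Theorem 1 covers $q<2$. For $q\ge2$ the answer is due to [H, BGPZ]. We include a short derivation based on the same fixed-point idea.

If $m\pi\le1$, then $g=0$, so both $0$ and $\bar h$ are admissible. Uniqueness then fails exactly when $\theta^1>0$. By [H], this means that $q>2$ and $p_c^1\le p\le p_c^0$.

If $m\pi>1$, let $h$ be admissible and put $a=\inf_{v\ne o}h_v$. Since $h\geq g$, we have $0<a\le H$. By (5), $a\ge mf(a)$. The function $D$ is strictly convex, tends to infinity, and satisfies $D(0)=1<m\pi$. So $mf'-1$ changes sign exactly once, from positive to negative. Hence $mf(x)>x$ for $0<x<H$. This forces $a=H$, so $h=\bar h$.

**Proof of (b).** We use the gap between the critical behaviour of percolation and that of the Ising model on trees, found in [PP].

Construct a subtree $S\subset\mathbb T$, rooted at $o$, in which every vertex at depth $n$ has $d_n$ children. Writing $M_n=\pi^nd_0\cdots d_{n-1}$, choose $d_n=m$ if $M_n\le n+1$, and $d_n=1$ otherwise.

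Let $r_n=M_n/(n+1)$. If $r_n>1$, then $\pi/2<r_{n+1}<r_n$. If $r_n\le1$ and $n$ is large, then $r_n\le r_{n+1}\le m\pi$, because $m\pi>1$. So $r_n$ is bounded away from $0$ and $\infty$.

By Lyons' criterion [L], percolation with density $\pi$ on this spherically symmetric tree has an infinite cluster if and only if $\sum_n1/M_n<\infty$. Thus $g=0$ on $S$, and the zero solution is admissible.

Since $q\ge2$, (4) gives $f''(0)\ge0$. So there is $C>0$ with $f(x)\ge\pi x(1-Cx^2)$ on $[0,1]$. Put
$$u_n=\frac{t}{M_n}\cdot\frac{n+1}{n+2},$$
with $t>0$ so small that $u_n\le1$ and $Cu_n^2\le(n+1)^{-2}$ for all $n$. Then
$$d_nf(u_{n+1})\ge\frac{M_{n+1}}{M_n}\,u_{n+1}\Bigl(1-\frac1{(n+2)^2}\Bigr)=u_n.$$
This is a positive subsolution, so $\bar h\ne0$ on $S$. Hence $S$ has at least two wired measures. Now apply Lemma 4 to the closed relation whose only non-singleton class is $\partial S$. ∎

## 6. Proof of Theorem 3

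The idea is to wire sets of ends that are too thin for $\phi_\pi$ to reach, but that the wired measure reaches often enough to join all its infinite clusters.

Assume $q>1$ and $H>0$. Let $U$ be the rooted tree in which every vertex has $m$ children. On $U$ we have $\bar h\equiv H$. Let $\nu=\psi_{\bar h}$ be the corresponding wired measure, under which marked means blue.

By (M3) and (2), a given child of a blue vertex is linked with probability
$$\lambda=\frac{1-e^{-H/m}}{1-e^{-H}}=\frac{\pi}{1-\tau(1-e^{-H})}.$$
The first expression lies in $(1/m,1)$. The second exceeds $\pi$, since $\tau>0$. Thus
$$\max\{\pi,1/m\}<\lambda<1.\tag{11}$$

### The building block

Fix integers $L\geq1$ and $2\le b<m^L$. Let $\Sigma=\{1,\dots,m\}^L$. Choose a set $\Gamma\subset\Sigma$ of size $b$, a letter $a_0\in\Gamma$, and a letter $\star\in\Sigma\setminus\Gamma$. Finite words over $\Sigma$ are the vertices of $U$ whose depth is divisible by $L$. Infinite words are the ends of $U$.

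The *rank* of an end $\zeta=\zeta_1\zeta_2\cdots$ is $\sup\{i:\zeta_i\notin\Gamma\}$, with $\sup\varnothing=0$. Define $\sim_{L,b}$ as follows:

> Two distinct ends are equivalent if and only if they have the same finite rank $\ell$ and agree in their first $\lfloor\ell/3\rfloor$ letters.

This is an equivalence relation. There are finitely many classes of each finite rank, and each is a closed set. If equivalent pairs converge to a pair of distinct ends, their ranks are eventually bounded, so a subsequence lies in one class. Hence $\sim_{L,b}$ is closed.

**Lemma 8.** *(i) If $b\pi^L\le1$, then $\phi_\pi$ is a random-cluster measure for $\sim_{L,b}$ on $U$.*

*(ii) If $b\lambda^L>1$, then $\nu$ is a random-cluster measure for $\sim_{L,b}$ on $U$.*

*Proof.* Call a finite word $y$ *live* if some open descending ray from $y$ has its end in $y\Gamma^{\mathbb N}$.

(i) Under $\phi_\pi$, the extensions of $y$ by letters of $\Gamma$ that are joined to $y$ by open paths form a Galton–Watson process. Its mean is $b\pi^L\le1$, and an individual has no offspring with positive probability. So almost surely no word is live. Then no cluster is adjacent to a non-singleton class, every $K_e$ is null, and (1) holds.

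(ii) Since $\nu$ is wired, it suffices to prove that, for each $e$, almost surely all infinite clusters of $\omega_e$ lie in one component of $\mathcal G(\omega_e)$. For then $K_e$ agrees almost surely with its wired counterpart.

*Step 1: every infinite cluster is adjacent to a class of finite rank.*

Given that $y$ is blue, its extensions by letters of $\Gamma$ that are reached through linked vertices form a Galton–Watson process of mean $b\lambda^L>1$. So a blue word is live with some probability $\delta_0>0$.

Now fix a vertex $v$, and condition on its being blue. All its descendants reached through linked vertices form a Galton–Watson process with at least one child per individual and mean $m\lambda>1$. The number $Y_k$ of these at depth $kL$ therefore tends to infinity. By (M1), the probability that none of these $Y_k$ words is live is $\mathbb E(1-\delta_0)^{Y_k}$, which tends to zero.

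So almost surely every blue vertex starts an open descending ray whose end has finite rank. Every infinite cluster of $\omega_e$ contains a blue vertex deeper than $e$, and Step 1 follows.

*Step 2: good words are plentiful.*

Call $y$ *good* if $y$ and $y\star$ are both live and the path between them is open.

Given that $y$ is blue, with positive probability all vertices in the next $L$ generations are linked. Then $ya_0$ and $y\star$ are both live with probability $\delta_0^2$, in which case $y$ is good. Moreover, whatever the mark of a vertex, each of its children is blue with positive probability. Hence there is $\delta_1>0$ such that, given either mark of a word $y'$, the word $y'a_0$ is good with probability at least $\delta_1$.

Let $n\geq1$, $x\in\Sigma^n$ and $a\in\Sigma$. Apply (M1) to the words $y'\in xa\Gamma^{2n-1}$. The probability that $xa\Gamma^{2n}$ contains no good word is then at most $(1-\delta_1)^{b^{2n-1}}$. Since $b\ge2$,
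$$\sum_n|\Sigma|^{n+1}(1-\delta_1)^{b^{2n-1}}<\infty.$$
By the Borel–Cantelli lemma, almost surely there is $n_0$ such that
$$xa\Gamma^{2n}\text{ contains a good word, for all }n\ge n_0,\ x\in\Sigma^n,\ a\in\Sigma.\tag{12}$$
Increase $n_0$ so that $e\in E_{n_0L}$.

*Step 3: all classes of finite rank lie in one component of $\mathcal G(\omega_e)$.*

For a finite word $x$, let $C(x)$ be the class containing $x\Gamma^{\mathbb N}$. Every class of finite rank has this form, and $C(xa)=C(x)$ for $a\in\Gamma$.

For $x\in\Sigma^n$, let $C^*(x)$ be the class consisting of the ends of rank $3n+2$ that begin with $x$. Then
$$C(y\star)=C^*(x)\qquad\text{for every }y\in x\Sigma^{2n+1}.\tag{13}$$
Let $\mathcal F(x)$ be the family of classes $C(xw)$, where $w$ ranges over all finite words, including the empty one. We show that each $\mathcal F(x)$ lies in one component.

Suppose first that $x$ has length $n\ge n_0$. For $a\in\Sigma$, take a good $y\in xa\Gamma^{2n}$ using (12). The cluster of $y$ is adjacent to both $C(y)=C(xa)$ and $C(y\star)=C^*(x)$. So the classes $C(xa)$, $a\in\Sigma$, lie in one component, and $C(x)$ is among them. Applying this also to all extensions of $x$ shows that $\mathcal F(x)$ lies in one component.

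For shorter $x$, use downward induction on the length. We have $\mathcal F(x)=\bigcup_{a\in\Sigma}\mathcal F(xa)$. Each $\mathcal F(xa)$ lies in one component by induction, and contains $C^*(x)$ by (13). So $\mathcal F(x)$ lies in one component.

Taking $x$ to be the empty word proves Step 3. Steps 1 and 3 prove (ii). ∎

### One relation for all parameters

Choose vertices $v_1,v_2,\dots\neq o$ of $\mathbb T$ whose descendant subtrees $U_1,U_2,\dots$ are disjoint. Each $U_i$ is a copy of $U$. Let $(L_i,b_i)$ be a sequence listing every pair $(L,b)$ with $2\le b<m^L$ infinitely often.

Let $\sim_*$ equal $\sim_{L_i,b_i}$ on $\partial U_i$, with no other identifications. It has countably many non-singleton classes. It is closed, because each $\sim_{L_i,b_i}$ is closed and the depths of the $v_i$ tend to infinity.

Since $\lambda>\pi$, at least one part of Lemma 8 applies to each $i$. Choose $\nu_i\in\{\phi_\pi,\nu\}$ accordingly. Take the product of the $\nu_i$ on the $U_i$ with $\phi_\pi$ on all remaining edges.

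For $e\in U_i$, the event $K_e$ is the same whether computed in $U_i$ or in $\mathbb T$, because $U_i$ and its classes are attached to the rest only through $v_i$. For any other edge, no class has ends on both sides of $e$, so $K_e=\varnothing$. The product therefore satisfies (1).

By (11), for large $L$ the integer $b=\lfloor\lambda^{-L}\rfloor+1$ satisfies
$$2\le b<m^L,\qquad b\pi^L\le1<b\lambda^L.$$
For such a pair, the root of $U$ is live with positive probability under $\nu$ and with probability zero under $\phi_\pi$. Thus $\nu\ne\phi_\pi$, and both choices of $\nu_i$ are available for infinitely many $i$.

By the strong law of large numbers, two products whose choices differ at infinitely many indices are mutually singular. This gives a continuum of mutually singular members of $\mathcal R^{\sim_*}_{p,q}$.

For the last assertion of the theorem we recall the argument of [GJ, Theorem 6.1(d)]. Let $\theta^1=0$ and let $\sim$ be closed. By monotonicity of the kernels, the wired limit dominates $\phi_\pi$ and every member of $\mathcal R^\sim_{p,q}$. None of these measures has an infinite cluster, so each $K_e$ is null under all of them. Hence $\mathcal R^\sim_{p,q}=\{\phi_\pi\}$. ∎

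## 7. Existence for all measurable relations

The following fixed-point argument, of Knaster–Tarski type, needs no continuity of the kernels.

**Proposition 9.** *Let $T$ be any infinite, locally finite tree and let $q\ge1$. If the events $K_e^\sim$ are Borel, then $\mathcal R^\sim_{p,q}\ne\varnothing$.*

*Proof.* Write $\le$ for stochastic order, which is preserved under weak limits. Since $\gamma_n$ is monotone, a monotone coupling shows that $\mu\le\mu'$ implies $\mu\gamma_n\le\mu'\gamma_n$.

Let $\mathcal S$ be the set of probability measures $\mu$ with $\mu\le\mu\gamma_n$ for all $n$. It contains the point mass at the all-closed configuration. A chain in $\mathcal S$ converges weakly, as a monotone net, to its supremum $\mu^*$. For every $\mu$ in the chain we have $\mu\le\mu\gamma_n\le\mu^*\gamma_n$, so $\mu^*\in\mathcal S$. By Zorn's lemma, $\mathcal S$ has a maximal element $\mu$.

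For $k\le n$ we have $\mu\gamma_k\le\mu\gamma_n\gamma_k=\mu\gamma_n$. So $\mu\gamma_n$ increases to a limit $\mu'\ge\mu$. Moreover, $\mu'\gamma_k\ge\mu\gamma_n\gamma_k=\mu\gamma_n$ for all $n\ge k$. Hence $\mu'\in\mathcal S$, and $\mu'=\mu$ by maximality.

Thus $\mu\le\mu\gamma_n\le\mu$ for every $n$. So $\mu\gamma_n=\mu$, and $\mu\in\mathcal R^\sim_{p,q}$. ∎

## References

[BGPZ] A. Blanca, R. Gheissari, H. Park and X. Zhang, *Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs*, arXiv:2604.20693 (2026).

[F] S. Finch, *The random cluster model on the tree: Markov chains, random connections and boundary conditions*, PhD thesis, University of Warwick, 2010.

[Ge] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.

[GJ] G. Grimmett and S. Janson, *Branching processes, and random-cluster measures on trees*, J. Eur. Math. Soc. 7 (2005), 253–281. Numbering follows arXiv:math/0410311.

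[H] O. Häggström, *The random-cluster model on a homogeneous tree*, Probab. Theory Related Fields 104 (1996), 231–253.

[J] J. Jonasson, *The random cluster model on a general graph and a phase transition characterization of nonamenability*, Stochastic Process. Appl. 79 (1999), 335–354.

[L] R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992), 2043–2088.

[MV] M. Marcus and L. Véron, *The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case*, Arch. Rational Mech. Anal. 144 (1998), 201–231.

[P] H. Park, *The $q<1$ random-cluster model on wired trees: uniqueness and negative dependence*, arXiv:2608.08565 (2026).

[PP] R. Pemantle and Y. Peres, *The critical Ising model on trees, concave recursions and nonlinear capacity*, Ann. Probab. 38 (2010), 184–206.
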